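\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title[Sharp bounds via the canonical trace]{Sharp Bounds for Casimir Energies and Zeta Determinants via the Canonical Trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P=\Delta_g+q$ be a nonnegative Schr\"odinger operator on a closed surface. It is proved that $\zeta(P,-\frac12)$, twice the Casimir energy, is never positive. It vanishes only for a round sphere with $q$ equal to a quarter of the curvature. The maximizers of given area are determined on the projective plane and the torus, and for Euler characteristic $\chi<0$ an upper bound $-c|\chi|^{3/2}\mathrm{area}^{-1/2}$ is found with the best constant. The Dirac operator on $S^2$ is treated too. This proves, for the two free conformal fields at zero temperature, the conjecture of Fischetti, Wallis and Wiseman that the round sphere is a global maximum of the energy. The proofs rest on an exact identity for the canonical trace of even-odd operators.

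In dimension three, the logarithm of a zeta-determinant is written as an integral of such traces over a family of spheres. It follows that Okikiolu's local maximum of the determinant of the conformal Laplacian at the round $S^3$ is global within two infinite-dimensional families of conformal classes of positive Yamabe type, with no symmetry or smallness assumption.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(X,g)$ be a closed connected surface with Gauss curvature $K$ and area $|X|_g$. Let $P=\Delta_g+q$ be nonnegative, with $q$ smooth and real. The zeta function $\zeta(P,s)=\sum_{\lambda_j>0}\lambda_j^{-s}$ gives a meaning to the product of the eigenvalues and to the sum of their square roots:
\[
\log{\det}'P=-\zeta'(P,0),\qquad \E(P)=\zeta(P,-\tfrac12).\tag{0.1}
\]
The number $\frac12\E(P)$ is the \emph{Casimir energy} of the wave equation $\partial_t^2v+Pv=0$.

For the determinant of $\Delta_g$ there is a global extremal theory, due to Onofri [On] and to Osgood, Phillips and Sarnak [OPS]. It is based on the fact that the conformal variation is local. Morpurgo [M1], [M2] found sharp inequalities for zeta values on the positive axis. The conformal variation of $\E$ is nonlocal, and much less has been known about it. Hickling and Wiseman [HW] showed that the vacuum energy of holographic field theories on a closed surface is nonpositive. Fischetti and Wiseman [FW] found the same sign for conformal field theories near the round sphere, to second order. Fischetti, Wallis and Wiseman [FWW] then proposed, with perturbative and numerical support, that the round metric globally maximizes the free energy of the scalar and Dirac fields on $S^2$ at given area. We know of no earlier global proof for either field.

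Our main result is that on \emph{every} closed surface, for every metric and every potential with $P\ge0$,
\[
\E(P)\le0,\quad\text{with equality only if $(X,g)$ is a round sphere and }q=K/4.\tag{0.2}
\]
The potential $K/4$ is the conformal coupling on $\R\times X$.

The tool is the canonical trace $\TR$ of Kontsevich and Vishik [KV], in the parity case added by Grubb [G]: even-odd operators in even dimensions. The operator $P^{1/2}$ is of this kind, and $\E(P)=\TR P^{1/2}$. We show that after a conformal change of metric, $\E$ equals an explicit integral minus the square of a Hilbert--Schmidt norm. This identity takes the place of Polyakov's formula. (Section 1.)

On the sphere the integral vanishes, which gives (0.2) there. On the other surfaces the identity gives strictly negative bounds, sharp except on the Klein bottle. For example, when $\chi(X)<0$,
\[
|X|_g^{1/2}\,\E(P)<-\kappa\,(2\pi|\chi(X)|)^{3/2},\qquad
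\kappa=\frac1{48\pi}+\frac1\pi\int_0^\infty\frac{r\sqrt{r^2+1/4}}{e^{2\pi r}+1}\,dr,\tag{0.3}
\]
and $\kappa$ cannot be increased. For the Dirac operator $D$ on $S^2$ we show that the energy $-\frac12\zeta(D^2,-\frac12)$ is nonpositive and vanishes only for round metrics. This settles the question of [FW], [FWW] for the massless conformal scalar and Dirac fields at zero temperature. The comparison with the round sphere for other couplings, masses or temperatures is not obtained. (Section 2.)

In odd dimensions the determinant of the conformal Laplacian is a nonlocal conformal invariant. Okikiolu [O] proved that it has a local maximum at the round $S^3$; see also M\o ller and \O rsted [M\O] and the recent account [\O]. These results concern small deformations. We express the determinant by two-dimensional canonical traces of Dirichlet-to-Neumann operators. We then prove the global inequality, when the operator is positive, for the conformal classes of
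\[
N(t,x)^2dt^2+g_0\qquad\text{and}\qquad dt^2+\varphi_t^*g_0\qquad\text{on }\R\times S^2.\tag{0.4}
\]
Here $g_0$ is the round metric, $N>0$ is an arbitrary function and $\varphi_t$ an arbitrary family of diffeomorphisms, both trivial for large $|t|$. The question for general metrics on $S^3$ is left open. (Section 3.)

The method starts from the classical matrix inequality $2\tr P^{1/2}\le\tr B+\tr PB^{-1}$, $B>0$, which is the variational principle for Gaussian states. The functional $\TR$ is not positive, so the inequality does not carry over in general. It does carry over when the difference of the two sides is a positive operator of trace class. We choose $B$ by conformal transplantation, so that this is the case and the right-hand side can be computed. Transplantation has been used for low eigenvalues since Hersch [H], and there are related one-dimensional results by Jollivet and Sharafutdinov [JS].

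\section{The canonical trace of a square root}

Laplacians are taken nonnegative, and $\{A,B\}=AB+BA$. Operators act on half-densities, so that $L^2$ does not depend on the metric. On a surface we then have
\[
\Delta_g=f\Delta_{g_0}f\quad\text{when }g=f^{-2}g_0.\tag{1.1}
\]

For a classical symbol $a\sim\sum a_j$, with $a_j$ homogeneous of integer degree $j$, put $(\theta a)_j(x,\xi)=(-1)^ja_j(x,-\xi)$. The involution $\theta$ respects composition. A pseudodifferential operator ($\psi$do) is \emph{even-even} if $\theta a=a$ and \emph{even-odd} if $\theta a=-a$. Differential operators are even-even, and smoothing operators have both parities. We use the following results of [G, Cor.\ 1.5, Rem.\ 1.6, Th.\ 1.7] on closed manifolds of dimension $n$.

\begin{itemize}
\item[(T1)] Let $A$ be even-odd with $n$ even, or even-even with $n$ odd. For each positive invertible even-even elliptic $Q$ of order 2, the meromorphic extension of $\Tr(AQ^{-s})$ is regular at $0$. Its value $\TR A$ there is independent of $Q$. It is the integral of an invariantly defined density, given in coordinates by the constant term of $(2\pi)^{-n}\int_{|\xi|\le R}\tr a(x,\xi)\,d\xi$ for $R\to\infty$. If $A$ has order $<-n$, then $\TR A=\Tr A$.
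\item[(T2)] If $n$ is even, $A$ is even-odd and $A'$ is even-even, then $\TR[A,A']=0$.
\end{itemize}

By (T2), factors of definite parity in an even-odd product on a surface may be permuted cyclically under $\TR$. By (T1), $\TR$ is invariant under diffeomorphisms and continuous on the operators of a fixed order.

Let $P=\Delta_g+q\ge0$ on the surface $X$. By Seeley [S], $P^{1/2}$ is a classical $\psi$do of order 1. It is even-odd, because its symbol $r$ and $-\theta r$ are square roots of the same symbol with the same principal part. Let $p_t(x)=(4\pi t)^{-1}+a(x)+O(t)$ be the heat kernel of $P$ on the diagonal, and set
\[
\begin{aligned}
e(x)&=-\frac1{2\sqrt\pi}\int_0^\infty\Bigl(p_t(x)-\frac1{4\pi t}-a(x)\Bigr)t^{-3/2}\,dt,\\
b(x)&=\frac1{\sqrt\pi}\int_0^\infty\Bigl(p_t(x)-\frac1{4\pi t}\Bigr)t^{-1/2}\,dt,
\end{aligned}\tag{1.2}
\]
the latter only when $P$ is invertible. The Mellin transform and (T1) give, for smooth $\phi$,
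\[
\TR(\phi P^{1/2})=\int\phi e\,dv_g,\quad \TR(\phi P^{-1/2})=\int\phi b\,dv_g,\quad \E(P)=\TR P^{1/2}.\tag{1.3}
\]
We call $e$ and $b$ the \emph{densities} of $P$.

\begin{lemma}
Let $R$ and $B$ be classical $\psi$do's of order $1$ on $X$ with the same positive scalar principal symbol. Assume that $R^2-B^2$ has order $\le0$.

{\rm(i)} $R-B$ has order $\le-1$.

{\rm(ii)} If $R$ and $B$ are moreover selfadjoint and even-odd, and $B>0$, then
\[
\TR(R^2B^{-1})+\TR B-2\TR R=\|(R-B)B^{-1/2}\|_{\HS}^2.\tag{1.4}
\]
\end{lemma}

\begin{proof}
The operator $E=R-B$ has order $\le0$, and $R^2-B^2=RE+EB$. The symbol of degree 1 of the right-hand side is $2\sigma_1(R)\sigma_0(E)$. Hence $\sigma_0(E)=0$, which is (i).

For (ii), the operator $EB^{-1}E=RB^{-1}R-2R+B$ is even-odd of order $\le-3$. By (T1) its canonical trace is its ordinary trace, which is the right-hand side of (1.4). By (T2) it is also the left-hand side.
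\end{proof}

\begin{theorem}
Let $P_0=\Delta_{g_0}+q_0$ be positive and invertible, with densities $e$ and $b$, and put $\Lambda=P_0^{1/2}$. Let $g=f^{-2}g_0$, where $f=u^2$ and $u>0$, and let $P=\Delta_g+q\ge0$. Define
\[
B=u\Lambda u,\qquad W=|du|_{g_0}^2+f^{-1}q-fq_0.
\]
Then
\[
\E(P)=\int_X\bigl(fe+\tfrac12Wb\bigr)\,dv_{g_0}-\tfrac12\|(P^{1/2}-B)B^{-1/2}\|_{\HS}^2.\tag{1.5}
\]
If $P-B^2$ is a multiplication operator, in particular if the last term vanishes, then the $g_0$-Hessian of $f$ is a function times $g_0$.
\end{theorem}

\begin{proof}
Since $[u,[u,\Delta_{g_0}]]=-2|du|^2$, we have $u\Delta_{g_0}u=\frac12\{f,\Delta_{g_0}\}+|du|^2$. Together with (1.1) this gives
\[
u^{-1}Pu^{-1}=\tfrac12\{f,\Lambda^2\}+W.\tag{1.6}
\]
On the other hand, $u^{-1}B^2u^{-1}=\Lambda f\Lambda=\frac12\{f,\Lambda^2\}-\frac12[\Lambda,[\Lambda,f]]$. Thus
\[
P-B^2=u\bigl(W+\tfrac12[\Lambda,[\Lambda,f]]\bigr)u\tag{1.7}
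\]
has order $\le0$, and Lemma 1.1 applies with $R=P^{1/2}$. By (T2), (1.3) and (1.6),
\[
\TR B=\int fe\,dv_{g_0},\qquad
\TR(PB^{-1})=\TR\bigl((\tfrac12\{f,\Lambda^2\}+W)\Lambda^{-1}\bigr)=\int(fe+Wb)\,dv_{g_0}.
\]
Insertion in (1.4) gives (1.5).

The Hamiltonian flow of $\sigma_1(\Lambda)=|\xi|$ is the unit speed geodesic flow. So the principal symbol of $[\Lambda,[\Lambda,f]]$ is $-\nabla^2f(\xi,\xi)/|\xi|^2$. If (1.7) is a multiplication operator, this symbol is independent of $\xi$, which is the last assertion.
\end{proof}

\begin{remark}
The dimension enters twice. It is even, so that $\TR P^{1/2}$ exists, and it is less than 3, so that the error term of order $-3$ is of trace class. No smallness of $f-1$ or $q-q_0$ is used.
\end{remark}

\section{Sharp bounds on closed surfaces}

On $S^2$ we let $g_0$ be the metric of curvature 1 and take
\[
\Lambda=(\Delta_{g_0}+\tfrac14)^{1/2}.
\]
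Its eigenvalues are $l+\frac12$, with multiplicities $2l+1$, $l\ge0$. The Hurwitz zeta function is denoted $\zeta_H$.

\begin{lemma}
$\TR(Q\Lambda^{-1})=0$ for every differential operator $Q$ on $S^2$.
\end{lemma}

\begin{proof}
We may replace $Q$ by its average over $O(3)$, which is a polynomial in $\Lambda^2$. By (T1), $\TR\Lambda^{2k-1}=2\zeta_H(-2k,\frac12)$, and this is zero for all integers $k\ge0$.
\end{proof}

\begin{theorem}
Let $P=\Delta_g+q\ge0$ on $S^2$. Then $\E(P)\le0$. Equality holds if and only if $K$ is constant and $q=K/4$.
\end{theorem}

\begin{proof}
By uniformization we may assume $g=f^{-2}g_0$. Take $q_0=\frac14$ in Theorem 1.2. Lemma 2.1 shows that $e=b=0$, so
\[
\E(P)=-\tfrac12\|(P^{1/2}-B)B^{-1/2}\|^2_{\HS}.\tag{2.1}
\]
Suppose that this vanishes. Then the trace-free Hessian of $f$ is zero. By Bochner's formula its squared $L^2$ norm is $\frac12\|\Delta_{g_0}f\|^2-\|df\|^2$, so $f$ contains only spherical harmonics of degrees 0 and 1. Thus $f=\alpha+\beta\cdot x$, and $g$ has constant curvature $\alpha^2-|\beta|^2$. After a scaling and an isometry we may take $g=g_0$ and $f=1$. Then (2.1) vanishes exactly when $P=\Lambda^2$.
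\end{proof}

\begin{lemma}
Let $X'\to X$ be a connected covering of finite degree $d>1$, and let $P'$ be the lift of $P\ge0$. Then $P'\ge0$ and $\E(P)<d^{-1}\E(P')$.
\end{lemma}

\begin{proof}
The positive ground state of $P$ lifts to a positive eigenfunction of $P'$, so the lowest eigenvalues agree. The heat kernel of $P$ is obtained by summing that of $P'$ over a fibre, and all the terms are positive. Hence $p_t(x)>p'_t(x')$ when $x'$ lies over $x$. The subtracted terms in (1.2) agree, so $e(x)<e'(x')$.
\end{proof}

The quantity $|X|_g^{1/2}\E(P)$ is unchanged when $(g,q)$ is replaced by $(c^2g,c^{-2}q)$. The following theorem completes the proof of (0.2).

\begin{theorem}
Let $P=\Delta_g+q\ge0$ on a closed connected surface $X$ other than $S^2$. Then $\E(P)<0$. More precisely:

{\rm(i)} Let $X$ be the projective plane or the torus, and let $g_0$ have constant curvature and area $1$. There is a unique $\mu_*>0$ with $\zeta(\Delta_{g_0}+\mu_*,\frac12)=0$. For all $g$ of area $1$ conformal to $g_0$,
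\[
\E(P)\le\E(\Delta_{g_0}+\mu_*)<0,\tag{2.2}
\]
and the first inequality is an equality only for $g=g_0$, $q=\mu_*$.

{\rm(ii)} Among all metrics of area $1$ and all potentials on the torus, $\E$ is maximal precisely for the flat hexagonal metric with its constant potential $\mu_*$.

{\rm(iii)} If $\chi(X)<0$, then {\rm(0.3)} holds. The constant $\kappa$ is the largest one for which it holds on all such surfaces, even when $g$ is hyperbolic and $q=0$.
\end{theorem}

\begin{proof}
(i). Since $(X,g_0)$ is homogeneous, the densities of $\Delta_{g_0}+\mu$ are constants $e(\mu)$ and $b(\mu)$. By (1.2), with $p_t$ the heat kernel of $\Delta_{g_0}$ on the diagonal,
\[
b(\mu)=-\frac{\sqrt\mu}{2\pi}+\frac1{\sqrt\pi}\int_0^\infty e^{-\mu t}\Bigl(p_t-\frac1{4\pi t}\Bigr)t^{-1/2}\,dt.
\]
This tends to $+\infty$ for $\mu\to0$ and to $-\infty$ for $\mu\to\infty$. Its derivative is $-\frac12\zeta(\Delta_{g_0}+\mu,\frac32)<0$. This gives $\mu_*$.

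On the projective plane $e(\mu)<0$ by Lemma 2.3 and Theorem 2.2. On the torus $\R^2/\Gamma$ it follows from
\[
e(\mu)=-\frac{\mu^{3/2}}{6\pi}-\frac1{8\pi^{3/2}}\int_0^\infty e^{-\mu t}\sum_{0\ne v\in\Gamma}e^{-|v|^2/4t}\,t^{-5/2}\,dt.\tag{2.3}
\]
Theorem 1.2 with $q_0=\mu_*$ now gives $\E(P)\le e(\mu_*)\int f\,dv_{g_0}$. Since $\int f^{-2}dv_{g_0}=1$, Jensen's inequality gives $\int f\,dv_{g_0}\ge1$, with equality only for $f=1$. This shows (2.2). In the case of equality we have $f=1$ and $P^{1/2}=B$, so $q=\mu_*$.

Negativity on the Klein bottle follows from that on the torus by Lemma 2.3.

(ii). By Montgomery [Mo], for each $t>0$ the sum in (2.3) is minimized, among lattices of covolume 1, precisely by the hexagonal lattice. Combine this with (i), applied first in the given conformal class and then in the hexagonal one.

(iii). Write $g=f^{-2}g_0$ with $g_0$ of curvature $-1$, hence of area $A_0=2\pi|\chi(X)|$. Surface groups are residually finite, so there are finite coverings $X_j\to X$ whose injectivity radii for $g_0$ tend to infinity. Let $p^j_t$ be the heat kernel of $\Delta_{g_0}$ on the diagonal of $X_j$. That of the hyperbolic plane is
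\[
p^\infty_t=\frac1{2\pi}\int_0^\infty e^{-t(r^2+1/4)}\,r\tanh(\pi r)\,dr.
\]
By the sum over deck transformations, $p_t^j-p_t^\infty$ is nonnegative and tends to zero uniformly on $X_j$ for fixed $t$. It is bounded by the corresponding difference on $X$, which is $O(t^\infty)$ at $0$ and bounded at infinity. By dominated convergence in (1.2), the densities of $\Delta_{g_0}+\mu$ on $X_j$, $\mu>0$, converge uniformly to $Z_\mu(-\frac12)$ and $Z_\mu(\frac12)$, where
\[
Z_\mu(s)=\frac{(\mu+\frac14)^{1-s}}{4\pi(s-1)}-\frac1\pi\int_0^\infty\frac{r\,(r^2+\mu+\frac14)^{-s}}{e^{2\pi r}+1}\,dr.
\]
Note that $Z_0(-\frac12)=-\kappa$ and $Z_0(\frac12)<0$.

Apply Theorem 1.2 with $q_0=\mu$ to the lift of $P$ to $X_j$, divide by the degree, and use Lemma 2.3. Letting $j\to\infty$ and then $\mu\to0$, we obtain
\[
\E(P)\le-\kappa\int f\,dv_{g_0}+\tfrac12Z_0(\tfrac12)\int\bigl(|du|^2_{g_0}+f^{-1}q\bigr)\,dv_{g_0}.
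\]
The last integral equals $\int(|du|_g^2+qu^2)\,dv_g$, which is nonnegative because $P\ge0$. By H\"older's inequality, $\int f\,dv_{g_0}\ge A_0^{3/2}|X|_g^{-1/2}$. This gives (0.3) with $\le$. Strictness follows by applying this to a double cover and using Lemma 2.3.

Finally, the convergence of the density $e$ holds also for $\mu=0$, since $t^{-3/2}$ is integrable at infinity. Hence $\E(\Delta_{X_j})/|X_j|_{g_0}\to-\kappa$, so $\kappa$ is optimal.
\end{proof}

For the Dirac operator the comparison is made between the signs of two operators. The sign of an invertible selfadjoint first-order elliptic differential operator is even-odd; it is the example considered in [G, Rem.\ 1.6].

\begin{theorem}
Let $D$ be the Dirac operator of a metric $g$ on $S^2$. Then $\zeta(D^2,-\frac12)\ge0$, with equality if and only if $g$ has constant curvature.
\end{theorem}

\begin{proof}
Write $g=f^{-2}g_0$, $f=u^2$. By conformal covariance, $D$ is unitarily equivalent to $uD_0u=\frac12\{f,D_0\}$, and we identify the two. The operator $D_0$ has the eigenvalues $\pm k$, $k\ge1$, each of multiplicity $2k$. In particular $D_0$ and $D$ are invertible. Put $F_0=D_0|D_0|^{-1}$ and $F=D|D|^{-1}$.

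The operator $C=[F_0,f]$ has order $-1$, and it anticommutes with $F_0$ because $F_0^2=1$. Hence
\[
[F_0,D]=\tfrac12\{C,F_0|D_0|\}=\tfrac12F_0\,[\,|D_0|,C\,].
\]
This has order $\le-1$, since $|D_0|$ has scalar principal symbol. Therefore $(F_0D)^2-|D|^2$ has order $\le0$. Both $F_0D$ and $|D|$ have the principal symbol $f|\xi|$, so Lemma 1.1 (i) shows that $F-F_0=(|D|-F_0D)D^{-1}$ has order $\le-2$. Thus $(F-F_0)|D|(F-F_0)$ is of trace class, and expanding it gives
\[
\|(F-F_0)|D|^{1/2}\|_{\HS}^2=2\TR|D|-2\TR(F_0D).\tag{2.4}
\]
By (T2), $\TR(F_0D)=\TR(f|D_0|)$. By homogeneity this is the mean value of $f$ times $\TR|D_0|=4\zeta_H(-2,1)=0$. Since $\TR|D|=\zeta(D^2,-\frac12)$, the inequality follows, and it is an equality for round metrics.

Conversely, suppose that (2.4) vanishes. Then $F=F_0$, so $D$ preserves the negative spectral subspace of $D_0$. Take a Killing spinor $\psi\neq0$ with $\nabla_V\psi=\frac12V\cdot\psi$, so that $D_0\psi=-\psi$. For a function $\phi$ one has
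\[
D_0(\phi\psi)=d\phi\cdot\psi-\phi\psi,\qquad D_0(D_0+1)(\phi\psi)=(\Delta_{g_0}\phi)\psi.\tag{2.5}
\]
Let $f_l$ be the component of $f$ of degree $l$. By (2.5), $f_l\psi$ is a sum of eigenspinors for the eigenvalues $l$ and $-l-1$. Since $D\psi=\frac12(D_0-1)(f\psi)$ has no positive spectral part, the first summand is zero for $l\ge2$. Then (2.5) gives $df_l\cdot\psi=-lf_l\psi$. Clifford multiplication is skew and $\psi$ has no zeros, so $f_l=0$. Hence $f$ is affine and $g$ is round.
\end{proof}

\begin{remark}
For $q=0$ on $S^2$, the normalized null function alone contributes $\langle\Lambda u^{-1},u^{-1}\rangle/|X|_g$ to the squared norm in (2.1). Lieb's inequality [L], $\langle\Lambda v,v\rangle\ge\sqrt\pi\,\|v\|_{L^4}^2$, therefore gives $\E(\Delta_g)\le-\frac14$ for every metric of area $4\pi$. The round value is $-0.265\ldots$; we have not closed this gap.
\end{remark}

\section{The determinant on the three-sphere}

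Identify $Z=\R\times S^2$ with $S^3$ minus two poles, so that $(dt^2+g_0)/\cosh^2t$ is the round metric. Let $h_t$ be a smooth family of metrics on $S^2$ and $q$ a smooth real function on $Z$, with $h_t=g_0$ and $q=\frac14$ for $|t|\ge t_0$. A dot denotes $\partial_t$. Put
\[
P(t)=\Delta_{h_t}+q,\qquad H=-\partial_t^2+P(t),\qquad L=(\cosh t)\,H\,(\cosh t).\tag{3.1}
\]
Near the poles $L$ equals the round conformal Laplacian $L_0$, so it is an elliptic differential operator on $S^3$. The conformal Laplacian of
\[
\hat g=(dt^2+h_t)/\cosh^2t\tag{3.2}
\]
is of the form (3.1), and its determinant depends only on the conformal class of $\hat g$ (cf.\ [O]). \emph{We assume throughout that $L$ is positive and invertible.}

Then $L\ge cL_0$ with $c>0$, so $H$ is coercive on $H^1(Z)$. Let $G=H^{-1}$. Since $C_c^\infty(Z)$ is dense in $H^1(S^3)$, the kernel of $L^{-1}$ on $Z\times Z$ is that of $(\cosh t)^{-1}G(\cosh t)^{-1}$. Let $G(t,t)$ be the operator on $S^2$ obtained by restricting both variables to $\{t\}\times S^2$.

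For $\phi$ on $\{t\}\times S^2$, let $v_\pm$ be the $H^1$ solutions of $Hv=0$ on the half-cylinders $\pm(t'-t)>0$ with boundary value $\phi$. Set $N_\pm(t)\phi=\mp\dot v_\pm(t)$. These Dirichlet-to-Neumann operators are selfadjoint classical $\psi$do's with principal symbol $|\xi|_{h_t}$, and they depend smoothly on $t$ and on parameters (see Lee and Uhlmann [LU]). Differentiation of $\dot v_\pm=\mp N_\pm v_\pm$ and the jump relation for $G$ give
\[
N_\pm^2\mp\dot N_\pm=P,\qquad (N_++N_-)\,G(t,t)=1.\tag{3.3}
\]
The first equation determines the symbols $n_\pm$ recursively from their principal parts. Since $-\theta n_+$ satisfies the equation for $n_-$ and has the same principal part, $n_-=-\theta n_+$. Therefore
\[
S=\tfrac12(N_++N_-),\qquad T=\tfrac12(N_+-N_-)
\]
are even-odd of order 1 and even-even of order 0, respectively. In these terms (3.3) reads
\[
S^2+T^2-\dot T=P,\qquad \dot S=\{S,T\},\qquad G(t,t)=\tfrac12S^{-1}.\tag{3.4}
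\]
For $t>t_0$ we have $N_+=\Lambda$, and separation of variables gives
\[
G(t,t)-\tfrac12\Lambda^{-1}=e^{-(t-t_0)\Lambda}\bigl(G(t_0,t_0)-\tfrac12\Lambda^{-1}\bigr)e^{-(t-t_0)\Lambda}.
\]
The other end is similar. Thus for $|t|\to\infty$, $S-\Lambda$ and $T$ and their derivatives tend to zero exponentially as smoothing operators. Since $\TR\Lambda=0$, the integrals below converge, and integrations by parts produce no boundary terms.

\begin{proposition}
One has
\[
\log\det L-\log\det L_0=\int_\R\TR S(t)\,dt.\tag{3.5}
\]
\end{proposition}

\begin{proof}
Consider $L_\sigma=(1-\sigma)L_0+\sigma L$, $0\le\sigma\le1$. These operators are positive and of the form (3.1). We write $\delta=\partial_\sigma$ and omit the index. The operator $\delta L\,L^{-1}$ is even-even on $S^3$. From $\delta\zeta(L,s)=-s\Tr(\delta L\,L^{-1}L^{-s})$ and (T1) we get $\delta\log\det L=\TR(\delta L\,L^{-1})$. We claim that
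\[
\TR(\delta L\,L^{-1})=\int_\R\TR\bigl(\delta P(t)\,G(t,t)\bigr)\,dt,\tag{3.6}
\]
where the trace on the right is taken on $S^2$.

The operator $\delta L=(\cosh t)^2\delta P$ differentiates only along $S^2$ and has compact support in $Z$. In product coordinates $(t,x)$, the symbol $a(t,x,\tau,\xi)$ of $\delta L\,L^{-1}$ is therefore a finite sum of polynomials in $\xi$ times classical symbols of order $-2$. The symbol of $\delta P\,G(t,t)$ is $\frac1{2\pi}\int a\,d\tau$. By (T1), the densities of the two sides of (3.6) differ by $(2\pi)^{-3}$ times the constant term, for $R\to\infty$, of the integral of $a$ over
\[
\{(\tau,\xi):|\xi|\le R\le|(\tau,\xi)|\}.
\]
A homogeneous term of degree $j$ is $O(\tau^{-2})$ on this set and contributes a multiple of $R^{j+3}$. For $j=-3$ the term is odd in $(\tau,\xi)$ and contributes zero. A remainder of order $<-3$ contributes $o(1)$. This proves (3.6).

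By (3.4), $\delta P=\{S,\delta S\}+\{T,\delta T\}-\delta\dot T$ and $\partial_tS^{-1}=-\{T,S^{-1}\}$. Integration by parts and (T2) give
\[
\int\TR(\delta\dot T\,S^{-1})\,dt=\int\TR(\{T,\delta T\}S^{-1})\,dt.
\]
Hence the right-hand side of (3.6) equals $\frac12\int\TR(\{S,\delta S\}S^{-1})\,dt=\delta\int\TR S\,dt$. Both sides of (3.5) vanish at $\sigma=0$.
\end{proof}

Formula (3.5) is of Gelfand--Yaglom type; compare Forman [F] for the relation between determinants and boundary operators.

We now construct a comparison operator on each sphere. Write $h_t=\varphi_t^*(f_t^{-2}g_0)$, with $\varphi_t$ and $f_t=u_t^2$ smooth in $t$ (Ahlfors and Bers [AB]), and put
\[
B(t)=\varphi_t^*\,u_t\Lambda u_t\,(\varphi_t^*)^{-1}.\tag{3.7}
\]
The kernel of $\Lambda^{-1}$ is $(2\pi|x-y|)^{-1}$, with the chordal distance. It follows that $\varphi^*\Lambda(\varphi^*)^{-1}=u\Lambda u$ when $\varphi$ is a M\"obius map with $\varphi^*g_0=u^{-4}g_0$. So $B(t)$ depends only on $h_t$. By Lemma 2.1 and (T2),
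\[
\TR B=0,\qquad \TR(QB^{-1})=0\quad\text{for all differential operators }Q.\tag{3.8}
\]

For $E$ selfadjoint and even-odd of order 1, the equation $\{U,B\}=E$ has a unique solution $U$ among the classical $\psi$do's, and $U$ is selfadjoint and even-even of order 0. Indeed, the symbol recursion solves it up to a smoothing error $E'$, which is removed by means of $\int_0^\infty e^{-sB}E'e^{-sB}ds$; uniqueness is seen in an eigenbasis of $B$. We define $U(t)$ by
\[
\{U,B\}=\dot B.\tag{3.9}
\]

\begin{theorem}
For every positive $L$ of the form {\rm(3.1)},
\[
\begin{aligned}
\log\frac{\det L}{\det L_0}=\frac12\int_\R\Bigl(\TR(U^2B^{-1})&-\|(S-B)B^{-1/2}\|_{\HS}^2\\
&-\|(T-U)B^{-1/2}\|_{\HS}^2\Bigr)\,dt.
\end{aligned}\tag{3.10}
\]
\end{theorem}

\begin{proof}
By (3.8) and (3.4),
\[
0=\TR(PB^{-1})=\TR(S^2B^{-1})+\TR\bigl((T^2-\dot T)B^{-1}\bigr).\tag{3.11}
\]
Both $S^2$ and $B^2$ differ from $P$ by operators of order $\le0$, by (3.4) and (1.7). So Lemma 1.1 gives
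\[
\TR(S^2B^{-1})=2\TR S+\|(S-B)B^{-1/2}\|^2_{\HS}.
\]
Since $\partial_tB^{-1}=-\{U,B^{-1}\}$, an integration by parts gives
\[
\int\TR\bigl((T^2-\dot T)B^{-1}\bigr)\,dt=\int\TR\bigl(((T-U)^2-U^2)B^{-1}\bigr)\,dt.
\]
By (3.4) and (3.9), $T$ and $U$ have the same principal symbol, $\frac12\partial_t\log|\xi|_{h_t}$. Thus $(T-U)^2B^{-1}$ has order $\le-3$, and its trace is $\|(T-U)B^{-1/2}\|_{\HS}^2$. Now integrate (3.11) and use (3.5).
\end{proof}

It remains to determine the sign of $\TR(U^2B^{-1})$. A real vector field $Y$ on $S^2$ acts on half-densities by the Lie derivative, a skew-adjoint operator that we also call $Y$. Define $U_Y$ by $\{U_Y,\Lambda\}=[Y,\Lambda]$.

\begin{lemma}
$\TR(U_Y\Lambda^{-1})=0$ and $\TR(U_Y^2\Lambda^{-1})\le0$.
\end{lemma}

\begin{proof}
The first trace equals $\frac12\TR([Y,\Lambda]\Lambda^{-2})=0$. The second is a continuous $O(3)$-invariant quadratic form $\beta(Y)$. Let $\psi$ run through the real spherical harmonics of degree $m\ge1$, and let $J$ be rotation by a right angle. The fields $\nabla\psi$ and the fields $J\nabla\psi$ form irreducible $O(3)$-modules. These are pairwise inequivalent and span a dense subspace, so it suffices to treat them separately.

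Let $Y=\nabla\psi$. As an operator, $Y=\frac12[\psi,\Lambda^2]$, so $U_Y=\frac12[\Lambda,[\Lambda,\psi]]$. By (T2), $\beta(Y)$ is a linear combination of the traces $\TR(\psi\Lambda^j\psi\Lambda^{3-j})$, $0\le j\le4$. In each of them one exponent is even and nonnegative, and the other is odd and $\ge-1$. They all vanish by Lemma 2.1.

Let $Y=J\nabla\psi$. Let $\Pi_l$ be the projection onto the harmonics of degree $l$. Its kernel is $k_l(z)=\frac{l+1/2}{2\pi}P_l(z)$, where $z=x\cdot y$ and $P_l$ is the Legendre polynomial. In frames adapted to the geodesic from $x$ to $y$, the matrix $\nabla_x\nabla_yk_l$ is diagonal with entries $zk_l'-(1-z^2)k_l''$ and $k_l'$. Up to sign, $\langle Y\phi,\phi'\rangle$ is the integral of $\psi$ times the Poisson bracket of $\phi$ and $\phi'$. Squaring and summing over real orthonormal bases in degrees $l$ and $j$, we find
\[
\begin{aligned}
w_{lj}:=\|\Pi_jY\Pi_l\|_{\HS}^2&=-\iint\psi(x)\psi(y)\,\frac d{dz}\bigl((1-z^2)k_l'k_j'\bigr)\,dx\,dy\\
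&=2\pi\|\psi\|^2\int_{-1}^1P_m'\,k_l'\,k_j'\,(1-z^2)\,dz,
\end{aligned}\tag{3.12}
\]
where the second line follows from the Funk--Hecke formula.

Now $P_l'$ is the Gegenbauer polynomial $C^{3/2}_{l-1}$. Dougall's formula [AAR, \S6.8] states that $\int_{-1}^1C_a^{3/2}C_b^{3/2}C_c^{3/2}(1-z^2)\,dz$ is a positive constant times
\[
\frac{\Gamma(\nu+3)}{\Gamma(\nu+\frac52)}\prod_{d=a,b,c}\frac{\Gamma(\nu-d+\frac32)}{\Gamma(\nu-d+1)}
\]
if $\nu=\frac12(a+b+c)$ is an integer $\ge\max(a,b,c)$, and is zero otherwise. Put $p=l+\frac12$, $p'=j+\frac12$, $n=p-p'$ and $\rho=p+p'$. Then $w_{lj}=0$ unless $|n|\le m-1$, $n\equiv m-1\pmod 2$ and $\rho\in\{m+2,m+4,\dots\}$. In that case
\[
w_{lj}=c_n\,pp'\,\Phi(\rho),\qquad \Phi(\rho)=\frac{\prod_{i=0}^m(\rho-m+2i)}{\prod_{i=0}^{m-1}(\rho-m+1+2i)},\tag{3.13}
\]
with $c_n=c_{-n}\ge0$ independent of $\rho$. Each factor in the denominator is the arithmetic mean of two consecutive factors in the numerator. Hence
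\[
\Phi(\rho)\le\sqrt{\rho^2-m^2}<\rho,\qquad \Phi(\rho)/\rho=1+O(\rho^{-2}).\tag{3.14}
\]
We have $\Pi_jU_Y\Pi_l=(n/\rho)\Pi_jY\Pi_l$. Symmetrizing in $l$ and $j$, we get for large $\operatorname{Re}s$
\[
\Tr(U_Y^2\Lambda^{-1-s})=\frac12\sum_nn^2c_n\sum_\rho\frac{\Phi(\rho)}{\rho^2}\bigl(p'p^{-s}+p\,(p')^{-s}\bigr).
\]
The last factor equals $\rho\,(\rho/2)^{-s}(1+s\,O(\rho^{-2}))$, locally uniformly in $s$. Continuation to $s=0$ therefore yields
\[
\beta(Y)=\frac12\sum_nn^2c_n\Bigl(\zeta_H(0,\tfrac m2+1)+\sum_\rho\Bigl(\frac{\Phi(\rho)}\rho-1\Bigr)\Bigr).
\]
Since $\zeta_H(0,\frac m2+1)=-\frac{m+1}2$, this is $\le0$ by (3.14).
\end{proof}

\begin{theorem}
Let $L$ be positive and of the form {\rm(3.1)}. Assume that for each $t$ at least one of the following holds:

{\rm(a)} $\dot h_t$ is a function times $h_t$, i.e., $\{t\}\times S^2$ is totally umbilic;

{\rm(b)} $h_t$ has constant curvature.

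\noindent Then
\[
\det L\le\det L_0.\tag{3.15}
\]
When $L$ is the conformal Laplacian of {\rm(3.2)}, equality holds if and only if $\hat g$ is conformally equivalent to the round metric.
\end{theorem}

\begin{proof}
By Theorem 3.2 it suffices for (3.15) to show that $\TR(U^2B^{-1})\le0$ for each $t$. Write $\partial_t\varphi_t^*=\varphi_t^*Y_t$ in (3.7).

If (a) holds at $t$, then $Y_t$ is a conformal vector field. The M\"obius covariance of $\Lambda$ gives $[Y_t,\Lambda]=\{c,\Lambda\}$ for some function $c$. Hence $\dot B=\{a,B\}$ for some function $a$. So $U=a$, and $\TR(U^2B^{-1})=0$ by (3.8).

The set where (a) fails is open, and (b) holds on it. There we can write locally $h_t=r(t)^2\varphi_t^*g_0$. After conjugation by $\varphi_t^*$ we have $B=r^{-1}\Lambda$ and $U=U_{Y_t}-\dot r/2r$. Lemmas 2.1 and 3.3 give $\TR(U^2B^{-1})\le0$. This proves (3.15).

Suppose that equality holds. Then $S=B$ and $T=U$ for all $t$, so
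\[
P=B^2+U^2-\dot U.\tag{3.16}
\]
On an interval where (a) fails, $B^2$ is $\Delta_{h_t}$ plus a constant, so $U^2-\dot U$ is a multiplication operator. With $Q=|\xi|^2_{h_t}$, its principal symbol is $\frac5{16}\dot Q^2/Q^2-\frac14\ddot Q/Q$. Since this is independent of $\xi$, the polynomial $Q$ divides $\dot Q^2$. As $Q$ is irreducible over $\R$, it divides $\dot Q$, which is (a), a contradiction.

So (a) holds for all $t$. Then $h_t=f_t^{-2}g_0$ and $U$ is a function. By (3.16) and (1.7), the trace-free Hessian of $f_t$ vanishes, so $f_t=\alpha(t)+\beta(t)\cdot x$. On $S^3=\{(x,y)\in\R^3\times\R:|x|^2+y^2=1\}$, consider the conformal vector fields
\[
V_t=\alpha\nabla y+(\beta\cdot x)\partial_y-y\,\beta\cdot\partial_x.
\]
They equal $f_t\partial_y$ on the equator. Let $\gamma_t$ be a path in the M\"obius group with $\gamma_t^{-1}\dot\gamma_t=V_t$. The pullback of the round metric by $(t,x)\mapsto\gamma_t(x,0)$ is conformal to $f_t^2dt^2+g_0$, hence to $\hat g$. Thus $\hat g$ is locally conformally flat, and by Kuiper's theorem [K] it is conformally equivalent to the round metric. The converse follows from the conformal invariance of the determinant.
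\end{proof}

\begin{remark}
The first family in (0.4) is conformal to $dt^2+N^{-2}g_0$ and satisfies (a); the second satisfies (b). For an arbitrary family $h_t$, (3.10) still bounds $\log(\det L/\det L_0)$ by $\frac12\int\TR(U^2B^{-1})\,dt$, a quantity independent of the potential. We do not claim that it is always nonpositive.
\end{remark}

\begin{thebibliography}{FWW}

\bibitem[AB]{AB} L.~Ahlfors and L.~Bers, \emph{Riemann's mapping theorem for variable metrics}, Ann. of Math. \textbf{72} (1960), 385--404.

\bibitem[AAR]{AAR} G.~E.~Andrews, R.~Askey and R.~Roy, \emph{Special Functions}, Cambridge Univ. Press, 1999.

\bibitem[FWW]{FWW} S.~Fischetti, L.~Wallis and T.~Wiseman, \emph{Does the round sphere maximize the free energy of $(2+1)$-dimensional QFTs?}, J. High Energy Phys. (2020), no.~10, 078.

\bibitem[FW]{FW} S.~Fischetti and T.~Wiseman, \emph{On universality of holographic results for $(2+1)$-dimensional CFTs on curved spacetimes}, J. High Energy Phys. (2017), no.~12, 133.

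\bibitem[F]{F} R.~Forman, \emph{Functional determinants and geometry}, Invent. Math. \textbf{88} (1987), 447--493.

\bibitem[G]{G} G.~Grubb, \emph{A resolvent approach to traces and zeta Laurent expansions}, in Contemp. Math. \textbf{366}, Amer. Math. Soc., 2005.

\bibitem[H]{H} J.~Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris \textbf{270} (1970), A1645--A1648.

\bibitem[HW]{HW} A.~Hickling and T.~Wiseman, \emph{Vacuum energy is non-positive for $(2+1)$-dimensional holographic CFTs}, Classical Quantum Gravity \textbf{33} (2016), 045009.

\bibitem[JS]{JS} A.~Jollivet and V.~Sharafutdinov, \emph{An inequality for the Steklov spectral zeta function of a planar domain}, J. Spectr. Theory \textbf{8} (2018), 271--296.

\bibitem[KV]{KV} M.~Kontsevich and S.~Vishik, \emph{Geometry of determinants of elliptic operators}, in Progr. Math. \textbf{131}, Birkh\"auser, 1995, 173--197.

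\bibitem[K]{K} N.~H.~Kuiper, \emph{On conformally-flat spaces in the large}, Ann. of Math. \textbf{50} (1949), 916--924.

\bibitem[LU]{LU} J.~M.~Lee and G.~Uhlmann, \emph{Determining anisotropic real-analytic conductivities by boundary measurements}, Comm. Pure Appl. Math. \textbf{42} (1989), 1097--1112.

\bibitem[L]{L} E.~H.~Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. \textbf{118} (1983), 349--374.

\bibitem[M\O]{MO} N.~M.~M\o ller and B.~\O rsted, \emph{Rigidity of conformal functionals on spheres}, arXiv:0902.4067.

\bibitem[Mo]{Mo} H.~L.~Montgomery, \emph{Minimal theta functions}, Glasgow Math. J. \textbf{30} (1988), 75--85.

\bibitem[M1]{M1} C.~Morpurgo, \emph{The logarithmic Hardy--Littlewood--Sobolev inequality and extremals of zeta functions on $S^n$}, Geom. Funct. Anal. \textbf{6} (1996), 146--171.

\bibitem[M2]{M2} C.~Morpurgo, \emph{Sharp inequalities for functional integrals and traces of conformally invariant operators}, Duke Math. J. \textbf{114} (2002), 477--553.

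\bibitem[O]{O} K.~Okikiolu, \emph{Critical metrics for the determinant of the Laplacian in odd dimensions}, Ann. of Math. \textbf{153} (2001), 471--531.

\bibitem[On]{On} E.~Onofri, \emph{On the positivity of the effective action in a theory of random surfaces}, Comm. Math. Phys. \textbf{86} (1982), 321--326.

\bibitem[\O]{Or} B.~\O rsted, \emph{Conformal symmetries in geometry and harmonic analysis}, arXiv:2603.11036.

\bibitem[OPS]{OPS} B.~Osgood, R.~Phillips and P.~Sarnak, \emph{Extremals of determinants of Laplacians}, J. Funct. Anal. \textbf{80} (1988), 148--211.

\bibitem[S]{S} R.~T.~Seeley, \emph{Complex powers of an elliptic operator}, Proc. Sympos. Pure Math. \textbf{10} (1967), 288--307.

\end{thebibliography}

\end{document}
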